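\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\lrar}{\longrightarrow}

\begin{document}
\baselineskip=16pt

\title[Chow--K\"unneth projectors and nef tangent bundles]{Chow--K\"unneth projectors for surfaces and threefolds with a nef tangent bundle: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14C15, 14C25}
\keywords{Chow groups, projectors, nef tangent bundle}

\begin{abstract}
We give a short proof of Iyer's theorem on the Chow motive of a surface or threefold with a nef tangent bundle. The projective bundle formula on an \'etale cover gives finite dimensionality and a closed formula for self-dual Chow--K\"unneth projectors. The motivic Hard Lefschetz theorem follows by a Cayley--Hamilton argument, and it reduces Murre's conjectures (B) and (D) to the case of divisors.
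\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a nonsingular complex projective variety of dimension $n$, and write $CH^j(X)$ for its Chow groups with rational coefficients. Murre \cite{Mu2} proposed to filter these groups by decomposing the diagonal. His conjectures are the following.

(A) There are orthogonal projectors $\pi_0,\dots,\pi_{2n}\in CH^n(X\times X)$ with sum $\Delta_X$, such that $\pi_i$ induces the projection of $H^*(X,\Q)$ onto $H^i(X,\Q)$. They are said to form a \emph{Chow--K\"unneth decomposition}.

(B) $\pi_i$ kills $CH^j(X)$ unless $j\le i\le 2j$.

(C) The subspaces $F^\nu CH^j(X)=\bigcap_{0\le s<\nu}\ker\pi_{2j-s}$ are the same for all Chow--K\"unneth decompositions.

(D) $F^1CH^j(X)$ is the kernel of the cycle class map.

One also expects the Hard Lefschetz isomorphisms to lift to the motives $(X,\pi_i)$, and the motive of $X$ to be finite dimensional in the sense of Kimura \cite{Ki}. Projectors as in (A) have been constructed for surfaces \cite{Mu1}, abelian varieties \cite{De-Mu} and their finite quotients \cite{Ak-Jo}, and uniruled threefolds \cite{dA-Mul}, among others.

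Iyer \cite[Theorem 1.1]{Iy1} treated surfaces and threefolds with a nef tangent bundle. Her proof, extended in \cite{Iy2}, passes through relative Chow motives and the criterion of Gordon, Hanamura and Murre \cite{GHM}. Vial later obtained such results from general theorems on varieties with small Chow groups; see \cite{Vi3} and \cite[Example 3.16]{Vi4}. These rest on the Bloch--Srinivas method, combined with a Gram--Schmidt process for projectors or with the semisimplicity of numerical motives. The purpose of this note is to prove Iyer's theorem, in the following form, without any of these tools.

\begin{theorem}\label{main}
Let $X$ be a nonsingular complex projective variety of dimension $n=2$ or $3$ whose tangent bundle is nef.
\begin{enumerate}
\item The motive of $X$ is finite dimensional.
\item There is a finite \'etale Galois cover $q:Y\to X$, with group $G$ and Albanese map $f:Y\to A$, such that the cycles
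\begin{equation}\label{formula}
\pi_i=\frac1{|G|}\,(q\times q)_*\sum_k\omega_k\cdot(f\times f)^*p_{i-2k}
\end{equation}
form a Chow--K\"unneth decomposition of $X$ with ${}^t\pi_i=\pi_{2n-i}$. Here the $p_j$ are the Deninger--Murre projectors of $A$ for a suitable origin, and the $\omega_k$ are explicit cycles on $Y\times Y$.
\item These projectors satisfy the motivic Hard Lefschetz theorem for every ample class on $X$.
\item They satisfy \textup{(B)} and \textup{(D)}.
\item Conjecture \textup{(C)} holds, except possibly for the two steps $F^2CH^2$ and $F^3CH^3$ when $Y$ is an abelian threefold.
\end{enumerate}
\end{theorem}

The $\omega_k$ are given by \eqref{omega} and the table in \S\ref{threefolds}. Corollary \ref{onX} rewrites \eqref{formula} in terms of the projectors of the Albanese reduction $A/G$ of $X$.

The clause on Murre's conjectures in Iyer's theorem is made precise in \cite[Corollary 3.14, Proposition 3.16]{Iy1}: it asserts (A), self-duality and (B). Parts (1)--(4) therefore contain her theorem, while (D) and part (5) go beyond what is proved there. We do not prove the excepted cases of (C), and neither does \cite{Iy1}. They would imply a case of Beauville's vanishing conjecture which, to our knowledge, is open (Remark \ref{C}; compare the introduction of \cite{Vi1}).

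As in \cite{Iy1}, we start from the classification of Campana and Peternell and from the basic theorems on the motive of an abelian variety. Three observations make the rest short. First, when the projective bundle formula for $Y$ is written with relative anticanonical classes, it is already self-dual and $G$-equivariant, so the projectors descend to $X$ without correction. Second, Hard Lefschetz needs no computation with the Lefschetz operator: it is enough that its source and target are abstractly isomorphic. Third, in dimension at most three, Hard Lefschetz implies (B) and (D), so the Chow groups of $X$ need not be computed.

The individual devices have precedents. The maps in \S\ref{bundle} are those of Manin's projective bundle formula \cite{Ma}; see also \cite[\S1]{Vi2}. Projectors are pushed down to quotients in \cite{Ak-Jo} and \cite[Proposition 1.12]{Sh-Vi}. The choice of origin in Lemma \ref{origin} is the idea behind the expanding maps of Epstein and Shub \cite{Ep-Sh}; see also \cite[\S3]{Shi}. Lemma \ref{CH} is a well-known combination of Kimura's theorem with an argument used in \cite{Kl}. The reduction to divisors in Lemma \ref{divisors} is modelled on Beauville's argument for abelian varieties \cite{Be}; see also \cite{BFu}.

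In \S2 we fix notation and prove three general lemmas. In \S3 we construct the projectors and prove Theorem \ref{main}.

\section{Preliminaries}

Varieties are nonsingular and projective over $\mathbb C$. Chow groups and cohomology have rational coefficients.

\subsection{Chow motives}\label{motives}
We use the contravariant conventions of \cite{Sc}. Thus a morphism $h(V)\to h(W)(k)$ is a class in $CH^{\dim V+k}(V\times W)$, and $CH^j(M(k))=CH^{j+k}(M)$. Pullbacks, pushforwards and the multiplication $L_a$ by a cycle $a$ are regarded as correspondences. The usual identities between them, such as the projection formula, hold as identities of correspondences by Manin's identity principle \cite[\S2]{Sc}. Given a Chow--K\"unneth decomposition $\{\pi_i\}$ of $V$, we put $h^i(V)=(V,\pi_i)$.

The cycle class map and the Abel--Jacobi map commute with correspondences, so they are defined for motives. Let
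$$K^j(M)\subset CH^j(M)$$
be the space of homologically trivial classes with zero Abel--Jacobi invariant (modulo torsion). This is an additive functor of $M$, and $K^j(M(k))=K^{j+k}(M)$. If $H^{2j-1}(M)=0$, then $K^j(M)$ is the whole kernel of the cycle class map. The Abel--Jacobi map is injective on homologically trivial divisors, so
\begin{equation}\label{K}
K^j(h(V))=0\qquad\text{if } j\le1 \text{ or } j>\dim V.
\end{equation}

\subsection{Chow--K\"unneth decomposition for an abelian variety}

\begin{theorem}\label{abelian}
Let $A$ be an abelian variety of dimension $g$.

\textup{a) (Deninger--Murre \cite[Theorem 3.1]{De-Mu})} There is a Chow--K\"unneth decomposition $p_0,\dots,p_{2g}$ of $A$ such that multiplication by any integer $m$ satisfies $[m]^*=\sum_jm^jp_j$.

\textup{b) (K\"unnemann \cite{Ku}; see also \cite[\S5]{Sc})} For every $j$ there is an isomorphism $h^j(A)\simeq h^{2g-j}(A)(g-j)$.
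\end{theorem}

We set $p_j=0$ for $j<0$ and for $j>2g$. The $p_j$ depend on the origin of $A$.

\begin{lemma}\label{origin}
We have ${}^tp_j=p_{2g-j}$. If a finite group $G$ acts on the variety $A$, the origin can be chosen so that every $p_j$ commutes with $\sigma^*$ for all $\sigma\in G$.
\end{lemma}

\begin{proof}
For any $m\ge2$, Theorem \ref{abelian} a) gives
\begin{equation}\label{lagrange}
p_j=\prod_{0\le l\le 2g,\ l\ne j}\frac{[m]^*-m^l}{m^j-m^l}.
\end{equation}
The transpose of $[m]^*$ is $[m]_*=m^{2g}([m]^*)^{-1}=\sum_jm^jp_{2g-j}$. Transposing \eqref{lagrange} now gives the first claim.

Put $N=|G|$, and write $\sigma(x)=\sigma_0(x)+\sigma(0)$ with $\sigma_0$ a group automorphism. Choose $o\in A$ with $No=\sum_{\tau\in G}\tau(0)$. Then
$$N\sigma(o)=\sigma_0(No)+N\sigma(0)=\sum_{\tau\in G}\sigma(\tau(0))=No.$$
If $o$ is taken as the origin, every $\sigma(0)$ is therefore killed by $N$, and so $[N+1]$ commutes with $G$. Apply \eqref{lagrange} with $m=N+1$.
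\end{proof}

\subsection{Finite dimensional motives}

\begin{theorem}[Kimura \cite{Ki}]\label{kimura}
The motive of an abelian variety is finite dimensional. Finite dimensionality is preserved by Tate twists, finite direct sums and direct summands. A homologically trivial endomorphism of a finite dimensional motive is nilpotent.
\end{theorem}

\begin{lemma}\label{CH}
Let $M$ and $M'$ be isomorphic finite dimensional motives. Then every morphism $u:M\to M'$ which is bijective on cohomology is an isomorphism.
\end{lemma}

\begin{proof}
We may assume that $M'=M$. Let $\chi$ be the characteristic polynomial of $u$ on $H^*(M)$. By the Cayley--Hamilton theorem $\chi(u)$ is homologically trivial, so $\chi(u)^m=0$ for some $m$. As $\chi(0)\ne0$, this relation gives an inverse of $u$ which is a polynomial in $u$.
\end{proof}

\subsection{Lefschetz isomorphisms and Murre's conjectures}
A Chow--K\"unneth decomposition of an $n$-dimensional variety $V$ satisfies the \emph{motivic Hard Lefschetz theorem} for an ample class $\alpha$ if
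$$\pi_{2n-i}\circ L_\alpha^{n-i}\circ\pi_i:\ h^i(V)\lrar h^{2n-i}(V)(n-i)$$
is an isomorphism for $0\le i\le n$. Taking inverses, one then has $h^i(V)\simeq h^{2n-i}(V)(n-i)$ for all $i$.

\begin{lemma}\label{divisors}
Let $V$ have dimension $n\le3$, and consider a Chow--K\"unneth decomposition with $h^i(V)\simeq h^{2n-i}(V)(n-i)$ for all $i$. Then \textup{(B)} and \textup{(D)} hold. Moreover $F^2CH^j(V)=K^j(h(V))$ whenever $K^j(h^{2j-1}(V))=0$, and this is the case for $j=n$.
\end{lemma}

\begin{proof}
Write $h^i=h^i(V)$ and $j'=n+j-i$. By hypothesis,
$$K^j(h^i)\simeq K^{j'}(h^{2n-i}).$$
If $i<j$, then $j'>n$. If $i\ge2j$, then $j+j'\le n\le3$, so $j\le1$ or $j'\le1$. In both cases $K^j(h^i)=0$ by \eqref{K}.

For $0\le i<j$ and for $i>2j$, the motive $h^i$ has no cohomology in degrees $2j$ and $2j-1$. Hence $CH^j(h^i)=K^j(h^i)=0$, which is (B). The cycle class map has kernel $K^j(h^{2j})=0$ on $CH^j(h^{2j})$, and it vanishes on the other $CH^j(h^i)$. This is (D).

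Finally, $CH^j(h^i)=K^j(h^i)$ for $i\le 2j-2$, and so
$$K^j(h(V))=K^j(h^{2j-1})\oplus F^2CH^j(V).$$
For $j=n$ and $i=2n-1$ we have $j'=1$, and the first summand vanishes.
\end{proof}

\section{Bundles over an abelian variety and varieties with a nef tangent bundle}

We first construct the projectors from a space of cycles with two simple properties. In \S\ref{threefolds} we write down such a space for each variety in the classification.

\subsection{The motive of a bundle}\label{bundle}
Let $q:Y\to X$ be a finite \'etale Galois cover of $n$-dimensional varieties, with group $G$. Let $f:Y\to A$ be a smooth morphism onto an abelian variety of dimension $g\geq0$, equivariant for an action of $G$ on the variety $A$. Put $r=n-g$, and choose the origin of $A$ as in Lemma \ref{origin}.

Call a $G$-stable graded subspace $R\subset CH^*(Y)$ of finite dimension \emph{admissible} if
\begin{itemize}
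\item[(R1)] $f_*(ab)\in\Q\cdot[A]$ for all $a,b\in R$, and the resulting bilinear form on $R$ is nondegenerate;
\item[(R2)] the classes $1\times a$, for $a\in R$, generate $CH^*(Y\times Y)$ as a module over $CH^*(Y\times A)$.
\end{itemize}
In \S\ref{bundle} and \S\ref{projectors} we assume that such an $R$ is given. Let $B$ be a homogeneous basis of $R$. For $a\in B$, let $|a|$ be its codimension and let $a^\vee\in R^{r-|a|}$ be the dual basis element, so that $f_*(a^\vee b)=\delta_{ab}[A]$ for $b\in B$.

\begin{lemma}\label{LH}
The morphisms
$$u_a=L_a\circ f^*:h(A)(-|a|)\to h(Y),\qquad v_a=f_*\circ L_{a^\vee}:h(Y)\to h(A)(-|a|)$$
define mutually inverse isomorphisms between $h(Y)$ and $\bigoplus_{a\in B}h(A)(-|a|)$.
\end{lemma}

\begin{proof}
By the projection formula, $v_a\circ u_b$ is multiplication by $f_*(a^\vee b)=\delta_{ab}[A]$. By (R2) there are $w_b\in CH^*(Y\times A)$ with
$$\Delta_Y=\sum_b(1\times b)\cdot(\mathrm{id}\times f)^*w_b=\sum_bu_b\circ w_b.$$
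Composing on the left with $v_a$ gives $w_a=v_a$. Hence $\sum_au_a\circ v_a=\Delta_Y$.
\end{proof}

\subsection{Chow--K\"unneth projectors}\label{projectors}
Put
\begin{equation}\label{omega}
\omega_k=\sum_{a\in B,\ |a|=k}a^\vee\times a\ \in CH^r(Y\times Y).
\end{equation}
This is the image of the canonical tensor of the perfect pairing between $R^{r-k}$ and $R^k$, so it does not depend on $B$. The pairing is symmetric and $G$-invariant. Therefore ${}^t\omega_k=\omega_{r-k}$ and $(\sigma\times\sigma)^*\omega_k=\omega_k$ for $\sigma\in G$.

\begin{proposition}\label{CK}
The motive of $X$ is finite dimensional. The cycles \eqref{formula} form a Chow--K\"unneth decomposition of $X$, and ${}^t\pi_i=\pi_{2n-i}$.
\end{proposition}

\begin{proof}
By Lemma \ref{LH}, the motive $h(Y)$ is finite dimensional, and the cycles
$$\Pi_i=\sum_{a\in B}u_a\circ p_{i-2|a|}\circ v_a=\sum_k\omega_k\cdot(f\times f)^*p_{i-2k}$$
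form a Chow--K\"unneth decomposition of $Y$ with
\begin{equation}\label{hiY}
h^i(Y)\simeq\bigoplus_kh^{i-2k}(A)(-k)^{\oplus\dim R^k}.
\end{equation}
The second expression for $\Pi_i$, together with Lemma \ref{origin}, shows that ${}^t\Pi_i=\Pi_{2n-i}$ and $(\sigma\times\sigma)^*\Pi_i=\Pi_i$. The last equality says that $\Pi_i$ commutes with $\sigma^*$.

We have $q_*q^*=|G|$ and $q^*q_*=\sum_\sigma\sigma^*$. So $q^*$ identifies $h(X)$ with the direct summand $h(Y)^G$ cut out by $|G|^{-1}\sum_\sigma\sigma^*$, and its inverse is $|G|^{-1}q_*$. In particular $h(X)$ is finite dimensional. Since the $\Pi_i$ commute with $G$, they restrict to a Chow--K\"unneth decomposition of this summand, namely
$$|G|^{-1}q_*\circ\Pi_i\circ q^*=|G|^{-1}(q\times q)_*\Pi_i=\pi_i.$$
Transposition commutes with $(q\times q)_*$, so ${}^t\pi_i=\pi_{2n-i}$.
\end{proof}

\begin{proposition}\label{HL}
The projectors \eqref{formula} satisfy the motivic Hard Lefschetz theorem for every ample class $\alpha$ on $X$.
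\end{proposition}

\begin{proof}
Let $0\le i\le n$. Theorem \ref{abelian} b), with $j=i-2k$, gives
$$h^{i-2k}(A)(-k)\simeq h^{(2n-i)-2(r-k)}(A)\bigl(-(r-k)\bigr)(n-i).$$
Since $\dim R^k=\dim R^{r-k}$, it follows from \eqref{hiY} that $h^i(Y)$ and $h^{2n-i}(Y)(n-i)$ are isomorphic. The class $q^*\alpha$ is ample, so the morphism
$$\Pi_{2n-i}\circ L_{q^*\alpha}^{n-i}\circ\Pi_i:\ h^i(Y)\lrar h^{2n-i}(Y)(n-i)$$
is bijective on cohomology by the classical Hard Lefschetz theorem. By Lemma \ref{CH} it is an isomorphism. It commutes with $G$, and hence restricts to an isomorphism of the invariant parts. Under $q^*$ this restriction is $\pi_{2n-i}\circ L_\alpha^{n-i}\circ\pi_i$.
\end{proof}

\subsection{Surfaces and threefolds with a nef tangent bundle}\label{threefolds}
We need the following part of the classification.

\begin{theorem}[Campana--Peternell {\cite[Theorems 3.1 and 10.1]{Ca-Pe}}]\label{CP}
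Let $X$ be a surface or a threefold with a nef tangent bundle. Then $X$ is rational homogeneous, or it has a finite \'etale cover $Y$ of one of the following types, where $A$ is an abelian variety:

\textup{a)} $Y=A$;

\textup{b)} $Y=\p(E)$, with $E$ a vector bundle of rank $2$ on $A$;

\textup{c)} $Y=\p(E)$, with $E$ of rank $3$ on $A$ and $\dim A=1$;

\textup{d)} $Y=\p(E_1)\times_A\p(E_2)$, with $E_1,E_2$ of rank $2$ on $A$ and $\dim A=1$.
\end{theorem}

\begin{lemma}\label{exists}
For $X$ as in Theorem \ref{CP}, there are $q:Y\to X$ and $f:Y\to A$ as in \S\ref{bundle}, with $f$ the Albanese map of $Y$, and there is an admissible subspace $R\subset CH^*(Y)$.
\end{lemma}

\begin{proof}
If $X$ is rational homogeneous, take $Y=X$, let $A$ be a point, and let $R=CH^*(X)$, with the Schubert classes as a basis. As $X$ has a cellular decomposition, its cycle class map is bijective and $R\otimes R\to CH^*(X\times X)$ is surjective \cite[Examples 19.1.11 and 1.10.2]{Fu}. With Poincar\'e duality this gives (R1) and (R2).

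Otherwise take $Y$ from the list, and let $f:Y\to A$ be the projection. Its fibres are simply connected, so every connected finite \'etale cover of $Y$ is pulled back from $A$ and is again of the same type. Passing to the Galois closure, we may thus assume that $Y\to X$ is Galois, with group $G$. The fibres of $f$ have no nonconstant maps to an abelian variety. Hence $f$ is the Albanese map, and the action of $G$ descends to $A$.

Let $\p(E)$ be the bundle of lines in $E$, let $e$ be the rank of $E$, and put $\zeta=c_1(\mathcal O(1))$. Write $c_i$ for the pullback of $c_i(E)$. The relative anticanonical class is
$$\xi=c_1(T_{\p(E)/A})=e\zeta+c_1.$$
The relation $\zeta^e+c_1\zeta^{e-1}+\dots+c_e=0$ gives the following.
\begin{itemize}
\item In case b), $f_*\xi=2$. The class $\xi^2=c_1^2-4c_2$ is pulled back from $A$, so $f_*\xi^2=0$.
\item In case c), $f_*\xi^2=9$. Since $A$ is a curve, $\xi^3=27(\zeta^3+c_1\zeta^2)=0$.
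\item In case d), the classes $\xi_1,\xi_2$ of the two factors satisfy $f_*(\xi_1\xi_2)=4$. Since $A$ is a curve, $\xi_1^2=\xi_2^2=0$.
\end{itemize}
Moreover $f_*$ kills all classes of codimension less than $r$. Thus (R1) holds for the span $R$ of the following set $B$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
 & B & \text{dual basis}\\ \hline
\text{a)} & 1 & 1\\
\text{b)} & 1,\ \xi & \frac12\xi,\ \frac12\\
\text{c)} & 1,\ \xi,\ \xi^2 & \frac19\xi^2,\ \frac19\xi,\ \frac19\\
\text{d)} & 1,\ \xi_1,\ \xi_2,\ \xi_1\xi_2 & \frac14\xi_1\xi_2,\ \frac14\xi_2,\ \frac14\xi_1,\ \frac14
\end{array}
$$
Since $\zeta=(\xi-c_1)/e$, property (R2) is the projective bundle formula \cite[Theorem 3.3]{Fu} for $Y\times Y\to Y\times A$, applied twice in case d).

It remains to see that $R$ is $G$-stable. In cases b) and c), the class $\xi=c_1(T_Y)$ is invariant. In case d), every isomorphism between two fibres $\p^1\times\p^1$ preserves or exchanges the two rulings. As $A$ is connected, $G$ permutes the two line subbundles of $T_{Y/A}$ tangent to the rulings, and hence permutes their classes $\xi_1,\xi_2$.
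\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{exists} we may apply Propositions \ref{CK} and \ref{HL}, which give (1), (2) and (3). Lemma \ref{divisors} then gives (4).

For (5), let $\{\pi_i'\}$ be any Chow--K\"unneth decomposition of $X$. The endomorphism $w=\sum_i\pi_i'\circ\pi_i$ of $h(X)$ is the identity on cohomology, so it is invertible by Lemma \ref{CH}. Since $w\circ\pi_i=\pi_i'\circ w$, we get $(X,\pi_i')\simeq h^i(X)$. Hence Lemma \ref{divisors} applies to $\{\pi_i'\}$ too. For its filtration we obtain
$$F^1CH^j(X)=CH^j(X)_{\hom},\quad F^2CH^n(X)=K^n(h(X)),\quad F^{j+1}CH^j(X)=0.$$
These spaces do not depend on the projectors. The only steps left are $F^2CH^2$ and $F^3CH^3$ for $n=3$.

Suppose then that $n=3$ and $g\le2$. The motive $h^3(A)$ is zero or isomorphic to $h^1(A)(-1)$. By \eqref{hiY}, $M=(X,\pi_3')$ is therefore isomorphic to a summand of a sum of copies of $h^1(A)(-1)$. Now $K^1(h^1(A))=0$ by \eqref{K}, and $CH^2(h^1(A))=0$ by Lemma \ref{divisors} applied to $A$. So $K^2(M)=0$ and $CH^3(M)=0$. It follows that $F^2CH^2(X)=K^2(h(X))$ and $F^3CH^3(X)=0$, again independently of the projectors.
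\end{proof}

The projectors can also be written on $X$ itself, in the shape of \cite[Proposition 3.10]{Iy1}. With the cover of Lemma \ref{exists}, let $S=A/G$, and let $\bar q:A\to S$ and $\bar f:X\to S$ be the induced maps.

\begin{corollary}\label{onX}
The variety $S$ is nonsingular, the cycles $\bar p_j=|G|^{-1}(\bar q\times\bar q)_*p_j$ form a Chow--K\"unneth decomposition of $S$, and
$$\pi_i=\sum_k\bar\omega_k\cdot(\bar f\times\bar f)^*\bar p_{i-2k},\qquad\text{where }\ \bar\omega_k=|G|^{-2}(q\times q)_*\omega_k.$$
\end{corollary}

\begin{proof}
We may assume that $G\ne1$. A fibre of $f$ is then a point, $\p^1$, $\p^2$ or $\p^1\times\p^1$, and each of its automorphisms has a fixed point. Since $G$ acts freely on $Y$, it therefore acts freely on $A$. So $S$ is nonsingular and $Y=X\times_SA$. The claim about the $\bar p_j$ is Proposition \ref{CK} for the cover $\bar q$, with $R=\Q\cdot1$.

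Put $Q=q\times q$. Base change gives $Q_*(f\times f)^*p_j=|G|\,(\bar f\times\bar f)^*\bar p_j$. The projection formula gives $Q_*(xy)=|G|^{-2}Q_*x\cdot Q_*y$ whenever $x$ or $y$ is invariant under $G\times G$. It thus suffices that all the $\omega_k$, or all the $p_j$, be invariant under $G\times G$. In cases a)--c) this holds for the $\omega_k$. In case d), $G$ acts freely on an elliptic curve, hence by translations by torsion points, and these fix $[0]\in CH^1(A)$. The cycles $p_0$, $p_2$ and $p_0+p_1+p_2=\Delta_A$ are the pullbacks of $[0]$ under the two projections and the difference map, so they are invariant.
\end{proof}

\subsection{Remarks}

\begin{remark}
The Lefschetz decomposition follows as well. The proof of Proposition \ref{HL} applies equally to $\ell=\sum_i\pi_{i+2}\circ L_\alpha\circ\pi_i$ in place of $L_\alpha$. For $2\le i\le n$, the morphism $\ell:h^{i-2}(X)(-1)\to h^i(X)$ then has the left inverse $(\ell^{n-i+2})^{-1}\circ\ell^{n-i+1}$. Hence $h^i(X)=P^i\oplus\ell\,h^{i-2}(X)(-1)$, where $P^i$ is the kernel of $\ell^{n-i+1}$. Neither this argument nor Propositions \ref{CK} and \ref{HL} restrict the dimension; they need only an admissible subspace.
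\end{remark}

\begin{remark}\label{C}
We explain the exception in Theorem \ref{main} (5). Conjecture (C) for an abelian threefold $A$ implies $CH^2(h^3(A)\otimes h^2(A))=0$. This is a case of Beauville's vanishing conjecture \cite{Be} for cycles of codimension two on the sixfold $A\times A$.

Indeed, a class $\gamma=p_2\circ\gamma\circ p_3$ in this group defines a morphism $\gamma':h^3(A)\to h^2(A)(-1)\simeq h^4(A)$. As an endomorphism of $h(A)$, it is homologically trivial and has square zero. Conjugating the $p_i$ by $1+\gamma'$ gives another Chow--K\"unneth decomposition, with $F^3CH^3=(1+\gamma')CH^3(h^3(A))$. So (C) forces $\gamma$ to kill all zero-cycles. By the Bloch--Srinivas principle \cite[Theorem 10.19]{Vo}, $\gamma$ is then a sum of pushforwards of classes $\delta_k\in CH^1(\widetilde D_k\times A)$, where the $\widetilde D_k$ are resolutions of prime divisors $D_k\subset A$. In the decomposition
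$$CH^1(\widetilde D_k\times A)=CH^1(\widetilde D_k)\oplus\mathrm{Hom}(\mathrm{Alb}\,\widetilde D_k,\mathrm{Pic}^0A)_\Q\oplus CH^1(A),$$
the operator $(\mathrm{id}\times[m])^*$ acts on the first two summands by $1$ and $m$. So $p_2\circ\delta_k$ is the pullback of some $\theta_k\in CH^1(A)$. Hence $\gamma=\sum_kp_3([D_k])\times\theta_k$, which is zero by (B).
\end{remark}

\end{document}
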